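# Sample-path large deviations for heavy-tailed Markov-additive processes with feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an affine recursion $X_{k+1}=A_{k+1}X_k+B_{k+1}$ whose coefficients have a law depending on an additive process $Y$ of the recursion itself. Under Kesten's condition, $X$ is heavy-tailed with an index $\alpha(y)$ that changes with the state. We prove a sample-path large deviations principle for $Y$ at speed $\log n$, in which a jump from the point $y$ costs $\alpha(y)-1$. We also obtain exact asymptotics for any number of jumps, and an Eyring–Kramers law. The multipliers may be scalars of both signs, with no minorization condition, or matrices with a smooth density. The most likely path need not have the least number of jumps, and the prefactors can contain fractional powers of $\log n$.

## 1 Introduction

Let $(X_k,Y_k)$, $k\ge0$, be the Markov chain in $\mathbb R^d\times\mathbb R^m$ started at $(x_0,y_0)$ and given by
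$$X_{k+1}=A_{k+1}X_k+B_{k+1},\qquad Y_{k+1}=Y_k+\tfrac1n\big(C_{k+1}X_k+D_{k+1}+g(Y_k)\big).\tag{1.1}$$
Given the past, $\xi_{k+1}=(A_{k+1},B_{k+1},C_{k+1},D_{k+1})$ has law $\mu_{Y_k}$. If $Y$ is frozen at $y$, then $X$ is a classical affine recursion. By the theorems of Kesten [17] and Goldie [13], its stationary law $\pi_y$ has a power tail, with some index $\alpha(y)$. Our subject is the polygonal path $\bar Y_n$ through the points $(k/n,Y_k)$, $0\le k\le n$.

For light-tailed fast motion, the large deviations of such systems are described by Freidlin–Wentzell theory and its fully coupled version [10, 18]. For heavy tails, the functional principle of a single big jump was proved in [15], and its extension to several jumps in [21]. Wang and Rhee [23] developed the corresponding theory for dynamical systems driven by i.i.d. regularly varying noise; see also [16]. For dependent sequences, one-jump results appear in [6, 11, 19, 20], and several jumps are treated for Hawkes and cluster processes in [1, 3].

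The closest work is that of Chen, Rhee and Zwart [7]. They treat (1.1) without feedback, with $d=1$, $C=1$ and $A\ge0$, under a minorization condition. An event that needs $j$ jumps then has probability of order $n^{-j(\alpha-1)}$. They leave multipliers of both signs open, because these produce jumps that the $M_1'$ topology cannot describe.

In all these results the tail exponents are fixed in advance. When heavy tails are produced by multiplicative noise, as in stochastic gradient descent [14], the exponent depends on where the system is. Exit times of the frozen recursion are studied in [22], and spikes with feedback in a model of gradient descent in [12]. We are not aware of a sample-path theory for this situation.

We show that $\bar Y_n$ follows an averaged flow, except for finitely many *bursts*. A burst takes no macroscopic time and traces a curve in $\mathbb R^m$. Write $\omega$ for a list of burst times and shapes, and $y_i$ for the point at which the $i$th burst starts. Our main results give a precise meaning to
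$$\mathbf P(\bar Y_n\in d\omega)\approx n^{-I(\omega)}\,\mathsf M(d\omega),\qquad I(\omega)=\sum_i\big(\alpha(y_i)-1\big),\tag{1.2}$$
where the measure $\mathsf M$ does not depend on $n$. Theorem 3.2 is the logarithmic form of (1.2), Theorem 3.3 is the exact form, and Theorem 3.6 gives the law of exit times.

Feedback destroys the i.i.d. regeneration cycles used in [7]. It also changes the coefficients by an amount of order one during a burst. We therefore split a burst at a level slightly below $n$. Below this level we compare $X$ with the frozen recursion, and above it with a nonlinear chain that does not depend on $n$. A telescoping identity, modelled on the cluster index of Mikosch and Wintenberger [19, 20], joins the two parts. To retain the shapes of bursts we use a space of curves, following Whitt [24, Chapter 15]; related spaces appear in [2, 8].

We assume that the coefficients have all moments, which is more than [7] requires. We also need $\mu_y$ to be Lipschitz in total variation. This allows discrete laws with varying weights, but not atoms that move with $y$.

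Section 2 contains the assumptions and preliminary results, and Section 3 the main results. The proofs are in Sections 4–6.

## 2 Preliminaries

Norms are Euclidean, and $|\xi|=1+\|A\|+|B|+\|C\|+|D|$. The letter $c$ denotes positive constants that depend neither on $n$ nor on the initial state. The following assumption is in force throughout.

**Assumption 2.1.** The function $g$ is bounded and Lipschitz, and the following hold.

1. For each $q\ge0$ there is $L_q$ such that $\int|\xi|^q\,d\mu_y\le L_q$ and $\int|\xi|^q\,d|\mu_y-\mu_{y'}|\le L_q|y-y'|$. The set $\{\mu_y\}$ is compact in total variation. The support $\mathcal S$ of $(A,C)$ does not depend on $y$.
2. There is $\rho<1$ such that $\int|Ax|\,d\mu_y\le\rho|x|$, and $\mu_y(Ax+B=x)<1$, for all $x,y$.
3. One of the following holds.
   - **(a)** $d=1$. For every $y$, $\mu_y(|A|>1)>0$ and the law of $\log|A|$ given $A\neq0$ is nonarithmetic. Either $A,B,x_0\ge0$, and we put $K=[0,\infty)$; or the Kesten–Goldie constants of both tails of every $\pi_y$ are positive, and we put $K=\mathbb R$.
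   - **(b)** $d\ge2$ and $\mathcal S=\mathbb R^{d\times d}\times\mathcal C$ for some set $\mathcal C$. The matrix $A$ has a $C^1$ density $p_y$ with $\sup_y\int(1+\|a\|)^q|\nabla p_y(a)|\,da<\infty$ for all $q$. We put $K=\mathbb R^d$.

For $d=1$, the first inequality in part 2 says that the tail index exceeds one. Both tail constants are positive if $A$ takes negative values, or if $B$ is symmetric and independent of $A$. States $x$ always lie in $K$.

The system is *smooth* if (b) holds, or if (a) holds and the law of $A$ has an absolutely continuous component for every $y$. A quantity is *small* if it is $O(n^{-c})$ in the smooth case and $o(1)$ otherwise. It is *negligible* if it is $O(n^{-q})$ for every $q$. An event is negligible if its probability is.

A bar denotes the mean under $\mu_y$. The averaged drift
$$b(y)=g(y)+\bar D(y)+\bar C(y)(\mathrm{Id}-\bar A(y))^{-1}\bar B(y)$$
is bounded and Lipschitz. Its flow is denoted by $\varphi_t$.

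### 2.1 The frozen recursion

We write $\mathbf P_{x,y}$ for the law of (1.1) started at $(x,y)$. Under $\mathbf P^y$, the $\xi_k$ are i.i.d. with law $\mu_y$. Put $\Pi_k=A_k\cdots A_1$. We need a uniform version of the Kesten–Goldie theorem.

**Proposition 2.2.** There are a Lipschitz function $\alpha:\mathbb R^m\to[\alpha_-,\alpha_+]\subset(1,\infty)$ and Radon measures $\Lambda_y$ on $K\setminus\{0\}$ with the following properties.

1. $\mathbf E^y|\Pi_kx|^{\alpha(y)}\le c|x|^{\alpha(y)}$ and $\pi_y(|x|>t)\le ct^{-\alpha(y)}$.
2. Let $\Psi_y$ be the class of functions satisfying
$$|\psi(z)|\le1\wedge|z|^{\alpha(y)+1/2},\qquad|\psi(z)-\psi(z')|\le\big((1+|z|)|z-z'|\big)^{1/2}.$$
Then $n^{\alpha(y)}\int\psi(x/n)\,\pi_y(dx)-\Lambda_y(\psi)$ is small as $n\to\infty$ through the reals, uniformly in $y$ and $\psi\in\Psi_y$.
3. $\inf_y\Lambda_y(U)>0$ for every open set $U$ meeting $K\setminus\{0\}$.

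Put $\theta=\min(\alpha_--1,1)$. In the next lemma, $\xi_{k+1}$ has conditional law $\mu_{W_k}$ for an arbitrary adapted sequence $(W_k)$, and $X$ obeys the first equation of (1.1) with $X_0=x$.

**Lemma 2.3.** We have $\mathbf E|\Pi_kx|\le\rho^k|x|$ and $\mathbf E|X_k|\le c+\rho^k|x|$. For $0<\varepsilon\le\theta/2$ there are $r_0>0$ and $\rho_1<1$ such that, for every $y$, with $s=\alpha(y)-\varepsilon$ and $\nu=\inf\{k:|W_k-y|>r_0\}$,
$$\mathbf E\big[|\Pi_kx|^s;\nu\ge k\big]\le c\rho_1^k|x|^s,\qquad\mathbf E\big[|X_k|^s;\nu\ge k\big]\le c(1+\rho_1^k|x|^s).$$

### 2.2 A space of curves

The Fréchet distance between continuous curves parametrized by $[0,1]$ is $d_F(\gamma,\gamma')=\inf_h\|\gamma-\gamma'\circ h\|_\infty$, where $h$ runs over the increasing homeomorphisms of $[0,1]$. Identifying curves at distance zero gives a complete separable metric space.

Let $\mathbb F$ consist of the curves in $[0,1]\times\mathbb R^m$ whose time coordinate is nondecreasing from $0$ to $1$. On extended completed graphs of càdlàg functions, $d_F$ is the $M_1'$ metric of [7], up to the choice of norm. For a set $E$, let $E^\delta$ be its open $\delta$-neighbourhood, and let $E^{-\delta}$ be the set of points at distance more than $\delta$ from $E^c$.

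A *shape* is a curve $\gamma$ in $\mathbb R^m$ starting at $0$. We write $\|\gamma\|=\max|\gamma|$. An *orbit* is a sequence $z_i=a_iz_{i-1}$ in $K$, with letters $(a_i,c_i)\in\mathcal S$, such that $\sum_i(|z_{i-1}|+|c_iz_{i-1}|)<\infty$. Its shape is the polygon with successive edges $c_iz_{i-1}$.

Let $\mathcal K$ be the closure of the set of shapes of orbits indexed by $\mathbb Z$. Let $\mathcal K'\supseteq\mathcal K$ be the corresponding set for orbits indexed by $i\le0$. These are the shapes of complete and of unfinished bursts.

The system is *flexible* if (b) holds, or if $d=1$, $A\ge0$ and $C$ is nonrandom. In these cases $\mathcal K'=\mathcal K$. Indeed, in the first case the last multiplier of an orbit can be replaced by $0$. In the second, both sets consist of the segments from $0$ to $Cz$, $z\in K$.

## 3 Main results

### 3.1 The burst measure

The *burst chain* started at $(Z_0,W_0)=(z,w)$ is
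$$Z_{k+1}=A_{k+1}Z_k,\qquad W_{k+1}=W_k+C_{k+1}Z_k,\qquad\xi_{k+1}\sim\mu_{W_k}.$$
Let $\Sigma$ be the polygon through the points $W_k-w$, $k\geq 0$. By Lemma 2.3, its expected length is at most $c|z|$.

Let $\mathcal F_\delta$ be the class of 1-Lipschitz functions of a shape that are bounded by one and vanish when $\|\gamma\|\le\delta$. For $f\in\mathcal F_\delta$ define
$$H(z,w)=\mathbf E[f(\Sigma)\mid Z_0=z,W_0=w],\qquad\psi_y(z)=H(z,y)-\int H(Az,y)\,d\mu_y.$$

**Theorem 3.1.** For each $y$ there is a unique measure $\kappa_y$ on the nonzero shapes such that
$$\kappa_y(f)=\int\psi_y\,d\Lambda_y\qquad\text{for all }\delta>0,\ f\in\mathcal F_\delta.\tag{3.1}$$
Its support is $\mathcal K\setminus\{0\}$. For fixed $\delta$, the functions $y\mapsto\kappa_y(f)$, $f\in\mathcal F_\delta$, are uniformly bounded and have a common modulus of continuity. This modulus is Hölder in the smooth case.

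For example, suppose there is no feedback, $d=m=1$, $C=1$ and $A,B\ge0$. Shapes are then identified with their lengths. If $\pi(x,\infty)\sim c_+x^{-\alpha}$, then (3.1) gives
$$\kappa(w,\infty)=c_+\mathbf E[V^\alpha-(V-1)^\alpha]\,w^{-\alpha},\qquad V=\sum_{k\ge0}\Pi_k.$$
This is the one-jump constant of [6, 19].

### 3.2 Sample-path large deviations

A *configuration* is a list $\omega=(t_i,\gamma_i)_{1\le i\le j}$ of times $0\le t_1\le\dots\le t_j\le1$ and shapes, with $j\ge0$. Put
$$y_1=\varphi_{t_1}(y_0),\qquad y_{i+1}=\varphi_{t_{i+1}-t_i}\big(y_i+\gamma_i(1)\big),\qquad I(\omega)=\sum_{i=1}^j(\alpha(y_i)-1).$$
Let $\Gamma(\omega)\in\mathbb F$ be the curve that traces $y_i+\gamma_i$ at time $t_i$ and otherwise follows the flow. For fixed $j$, both $\Gamma$ and $I$ are Lipschitz.

A configuration is *admissible* if all its shapes lie in $\mathcal K$. Its cost is then $I(\omega)$. It is *interrupted* if $t_j=1$, $\gamma_j\in\mathcal K'$, and the other shapes lie in $\mathcal K$. As an interrupted configuration, its cost is $I(\omega)+1$. The extra unit pays for a burst that must be in progress at time $n$.

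Let $\mathcal I(E)$ be the infimum of the costs of admissible or interrupted configurations with $\Gamma(\omega)\in E$. Put $\mathcal I_*(E)=\lim_{\delta\downarrow0}\mathcal I(E^\delta)$.

**Theorem 3.2.** Let $E\subseteq\mathbb F$ be measurable. Suppose that $E$ is bounded or that the system is flexible. Then
$$-\mathcal I(E^\circ)\le\liminf_{n\to\infty}\frac{\log\mathbf P(\bar Y_n\in E)}{\log n}\le\limsup_{n\to\infty}\frac{\log\mathbf P(\bar Y_n\in E)}{\log n}\le-\mathcal I_*(E).$$

The bounds have the form of the extended large deviations principle of [4]. In particular, the weak large deviations principle holds with rate function $\gamma\mapsto\mathcal I_*(\{\gamma\})$.

For exact asymptotics, define a measure on configurations with $j$ bursts by
$$\mathsf M_j(d\omega)=1_{\{0<t_1<\dots<t_j<1\}}\;dt_1\,\kappa_{y_1}(d\gamma_1)\cdots dt_j\,\kappa_{y_j}(d\gamma_j).$$
Here $\mathsf M_0$ is the unit mass at the empty configuration. Define $\mathcal I_*'(E)$ as $\mathcal I_*(E)$, but with interrupted configurations only. In the flexible case, $\mathcal I'_*\ge\mathcal I_*+1$.

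**Theorem 3.3.** Suppose that the system is smooth or that $\alpha$ is constant. Let $E$ be as in Theorem 3.2, with $a:=\mathcal I_*(E)<\mathcal I_*'(E)$. Fix $0<\eta<\min(\theta,\mathcal I_*'(E)-a)$ and put
$$\mathsf L_n(G)=\sum_{j\geq0}\int 1\{\Gamma(\omega)\in G,\ I(\omega)\le a+\eta\}\;n^{-I(\omega)}\,\mathsf M_j(d\omega).$$
There is a sequence $\delta_n\to0$, equal to $n^{-c}$ in the smooth case, such that for large $n$
$$\mathsf L_n(E^{-\delta_n})-\delta_nn^{-a}\le\mathbf P(\bar Y_n\in E)\le\mathsf L_n(E^{\delta_n})+\delta_nn^{-a}.$$

If $\alpha$ is constant and $a=j(\alpha-1)$, all limit points of $n^{j(\alpha-1)}\mathbf P(\bar Y_n\in E)$ therefore lie between $\mathsf M_j(\Gamma\in E^\circ)$ and $\mathsf M_j(\Gamma\in\overline E)$. Under our moment assumptions, this gives the several-jump principle of [7] without minorization. It also extends that principle to signed and matrix multipliers. A varying index has two further effects.

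**Example 3.4 (the least number of jumps is not optimal).** Let $d=m=1$, $C=1$ and $D=g=y_0=0$. Let $B=\pm1$ be symmetric and independent of $A\in\{1/2,3\}$, so that $b=0$. Choose the weights so that $\alpha(y)=5$ for $|y|\le2$ and $\alpha(y)=2$ for $|y|\ge3$, with linear interpolation.

Let $E$ require the oscillation of the path to be less than $1$ on $[1/2,1]$, and more than $1/2$ on each of $[0.6,0.7]$ and $[0.8,0.9]$. Two jumps suffice, at cost $4+4$. An additional early jump into $\{|y|>3\}$ lowers the cost to $4+1+1$. This is optimal, since the first jump always costs $4$ and every jump costs at least $1$. Hence $\mathbf P(\bar Y_n\in E)=n^{-6+o(1)}$.

**Example 3.5 (logarithmic prefactors).** Consider a smooth system with $d=m=1$, $C=1$ and $K=[0,\infty)$. Let $h>\varphi_1(y_0)$. Suppose that $t\mapsto\alpha(\varphi_t(y_0))$ is $C^2$ and has a unique minimum at $t_*\in(0,1)$, with second derivative $\beta>0$. Put $y_*=\varphi_{t_*}(y_0)$ and $w_*=\varphi_{t_*-1}(h)-y_*$. If $\kappa_{y_*}$ has no atom at $w_*$, then Theorem 3.3 and Laplace's method give
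$$\mathbf P(Y_n>h)\sim\kappa_{y_*}(w_*,\infty)\sqrt{\frac{2\pi}{\beta\log n}}\;n^{1-\alpha(y_*)}.$$

### 3.3 Exit times

Let $G$ be a bounded open set containing $y_0$. Suppose that $\varphi_t(G)\subseteq G$ and $|\varphi_t(y)-y_0|\le ce^{-t/c}|y-y_0|$ for $y\in G$ and $t\ge0$. Let $T_n$ be the first $k$ for which the polygon through $Y_0,\dots,Y_k$ is not contained in $G$. Put $\mathcal O=\{\gamma:y_0+\gamma\not\subseteq G\}$.

**Theorem 3.6.** If $\kappa_{y_0}(\partial\mathcal O)=0$, then $\mathbf P(T_n>tn^{\alpha(y_0)})\to e^{-t\kappa_{y_0}(\mathcal O)}$ for every $t>0$.

## 4 Proofs of Section 2

We use the Mellin transform approach to Kesten's theorem, as in [5], and keep track of uniformity.

**Proof of Proposition 2.2.** *Step 1: the spectrum.* Let $\mathbb U$ be the set of unit vectors in $K$. For $f\in C(\mathbb U)$ and $\operatorname{Re}\zeta>0$ put
$$f_\zeta(x)=|x|^\zeta f(x/|x|),\quad f_\zeta(0)=0,\qquad P_\zeta f(e)=\int f_\zeta(Ae)\,d\mu_y.$$
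The operator $P_\zeta$ is holomorphic in $\zeta$. Uniformly on vertical strips, it is continuous in $\mu_y$ and Lipschitz in $y$. For real $s$, let $\mathsf r(s)$ be the spectral radius of $P_s$.

In case (a), $P_\zeta$ multiplies even functions by $\int|A|^\zeta d\mu_y$ and odd functions by $\int\operatorname{sgn}(A)|A|^\zeta d\mu_y$.

In case (b), the substitution $a\mapsto aO$, with $O$ a rotation, shows that $P_\zeta$ maps bounded functions to Lipschitz functions, boundedly on vertical strips. Hence it is compact. For real $\zeta$ it is strongly positive. By the Krein–Rutman theorem, $\mathsf r(s)$ is an algebraically simple eigenvalue, with a strictly positive eigenfunction and an eigenmeasure of full support.

In both cases,
$$\mathbf E^y|\Pi_kx|^s\asymp\mathsf r(s)^k|x|^s.\tag{4.1}$$
Thus $\mathsf r$ is convex, $\mathsf r(1)\le\rho$, and $\mathsf r(s)\to\infty$. Let $\alpha=\alpha(y)>1$ solve $\mathsf r(\alpha)=1$. Then $\mathsf r'(\alpha)>0$. Perturbation of a simple eigenvalue and compactness of $\{\mu_y\}$ show that $\alpha$ is Lipschitz and ranges in a compact subset of $(1,\infty)$. They also make (4.1) uniform at $s=\alpha(y)$.

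This proves the first bound of part 1. The proof of Lemma 2.3 uses only that bound, so we also have $\sup_y\int|x|^{\alpha(y)-1/2}d\pi_y<\infty$.

The operator $\mathrm{Id}-P_{\alpha+it}$ is invertible for $t\neq0$. In case (a) this follows from nonarithmeticity. In case (b), suppose that $P_{\alpha+it}f=f\ne0$, and let $f^0$ be the positive eigenfunction of $P_\alpha$. At a point $e$ maximizing $|f|/f^0$, equality in the triangle inequality forces $|Ae|^{it}(f/f^0)(Ae/|Ae|)$ to be a.s. a nonzero constant. This is impossible, because $Ae$ has full support.

*Step 2: the pole.* Put $M(\zeta)f=\int f_\zeta\,d\pi_y$. Let $X\sim\pi_y$ be independent of $(A,B)$. Stationarity gives, for $1<\operatorname{Re}\zeta<\alpha$,
$$M(\zeta)f=Q(\zeta)(\mathrm{Id}-P_\zeta)^{-1}f,\qquad Q(\zeta)f:=\mathbf E^y[f_\zeta(AX+B)-f_\zeta(AX)].$$
For Lipschitz $f$, the function $Q(\zeta)f$ is holomorphic in $1<\operatorname{Re}\zeta<\alpha+1/2$ and bounded there by $c|\zeta|\|f\|_{\rm Lip}$. The resolvent preserves Lipschitz functions, since it equals $\mathrm{Id}+P_\zeta(\mathrm{Id}-P_\zeta)^{-1}$. Therefore
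$$M(\zeta)f=\frac{\vartheta_y(f)}{\alpha-\zeta}+M_0(\zeta)f.$$
Here $M_0$ is holomorphic and bounded near each bounded part of the line $\operatorname{Re}\zeta=\alpha$, uniformly in $y$. The functional $\vartheta_y=\lim_{s\uparrow\alpha}(\alpha-s)M(s)$ is a positive measure on $\mathbb U$.

Suppose that $\vartheta_y=0$. By Landau's theorem, the Mellin transform of a positive measure is singular at its abscissa of convergence. So $\pi_y$ has a finite moment of some order $s>\alpha$. Run the recursion with common coefficients from two independent stationary states $X,X'$. Then $\mathbf E^y|\Pi_k(X-X')|^s$ is bounded in $k$. Since $\mathsf r(s)>1$, (4.1) gives $X=X'$ a.s. This produces a common fixed point, which is excluded.

Thus $\vartheta_y\ne0$. It has full support: by assumption in case (a), and because it is a multiple of the eigenmeasure in case (b). Define
$$\Lambda_y(\psi)=\iint\psi(re)\,r^{-\alpha-1}dr\,\vartheta_y(de).$$

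*Step 3: inversion.* Consider the smooth case first. In case (b), differentiating $\int f_\zeta(ae)p_y(ra)\,da=r^{-\zeta-d^2}P_\zeta f(e)$ at $r=1$ gives $\|P_\zeta\|\le c/|\zeta|$. In case (a), apply the Riemann–Lebesgue lemma to the absolutely continuous part of the law of $A$. It bounds the moduli of both eigenvalues by a constant less than one when $|\operatorname{Im}\zeta|$ is large and $\operatorname{Re}\zeta$ is near $\alpha$.

By compactness there is $c_0>0$, independent of $y$, such that $M_0$ is holomorphic with $|M_0(\zeta)f|\le c|\zeta|\|f\|_{\rm Lip}$ on $|\operatorname{Re}\zeta-\alpha|\le c_0$. Let $\psi$ be smooth and supported in $\{1/R\le|z|\le R\}$. Mellin inversion in the radial variable and a shift of the contour give
$$\Big|n^\alpha\int\psi(x/n)\,d\pi_y-\Lambda_y(\psi)\Big|\le cn^{-c_0}R^c\|\psi\|_{C^4}.\tag{4.2}$$

In the remaining case $d=1$. Fix $e\in\mathbb U$ and put $\mathsf m(dw)=\exp(\alpha w)\,\pi_y(ex>0,\log|x|\in dw)$. Let $\chi>0$ be integrable, with compactly supported Fourier transform. Fourier inversion on the line $\operatorname{Re}\zeta=s$, followed by $s\uparrow\alpha$, gives for real $\beta$
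$$\int\chi(w-T)e^{i\beta(w-T)}\big[\mathsf m(dw)-\vartheta_y(e)1_{\{w>0\}}dw\big]=\frac1{2\pi}\int\hat\chi(t-\beta)e^{-itT}M_0(\alpha+it)1_{\{e\}}\,dt.$$
The limit in $s$ is justified by monotone convergence for $\beta=0$, and then by dominated convergence. The right side tends to zero as $T\to\infty$, uniformly in $y$. By Lévy's continuity theorem, applied along subsequences, $\mathsf m(T+dw)-\vartheta_y(e)\,dw$ tends to zero vaguely and uniformly in $y$.

In either case, summing over dyadic annuli gives the tail bound in part 1. For $\psi\in\Psi_y$, this bound shows that the regions $|z|<1/R$ and $|z|>R$ contribute $O(R^{-1/2})$ to both terms in part 2. Truncation and mollification now prove part 2, with a polynomial rate when (4.2) holds.

Finally, $\pi_y$ depends weakly continuously on $\mu_y$, because the laws of $X_k$ do and converge to $\pi_y$ uniformly. By part 2, $\Lambda_y$ depends vaguely continuously on $\mu_y$. Compactness gives part 3. ∎

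**Proof of Lemma 2.3.** The first-moment bounds follow from Assumption 2.1(2). Hölder's inequality between the exponents $1$ and $\alpha(y)$ gives $\mathbf E^y|\Pi_kx|^s\le c\rho_0^{2k}|x|^s$, with $\rho_0<1$ independent of $y$. The formula
$$N(x)^s=\sum_{k\geq0}\rho_0^{-k}\,\mathbf E^y|\Pi_kx|^s$$
defines a norm, uniformly equivalent to $|\cdot|$, with $\int N(Ax)^sd\mu_y\le\rho_0N(x)^s$. By Assumption 2.1(1) and Minkowski's inequality, there are $r_0>0$ and $\rho_1<1$ such that, for $|w-y|\le r_0$,
$$\int N(Ax)^sd\mu_w\le\rho_1N(x)^s,\qquad\int N(Ax+B)^sd\mu_w\le\rho_1N(x)^s+c.$$
Iterating these inequalities proves the lemma. ∎

## 5 Proofs of Section 3.1

Fix $0<\lambda\le\theta/(10\alpha_+)$ and put
$$u=n^{1-\lambda},\qquad v=n^{1/(2\alpha_+)},\qquad\ell=\lfloor n^{\lambda/4}\rfloor,\qquad\varepsilon=\lambda/8,\qquad s=\alpha(y)-\varepsilon.$$
Note that $n^{5\lambda}\le v\le n^{1/2}$. The first burst starts at $\tau=\inf\{k:|X_k|>u\}$ and ends at $\sigma=\inf\{k>\tau:|X_k|\le v\}$. Its shape $S$ is the polygon through $Y_k-Y_\tau$, $\tau\le k\le\sigma$.

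Above $v$, the conditional mean of $|X_k|$ contracts by the factor $(1+\rho)/2$. Hence, if $|X_0|\le n$, the following holds up to any fixed polynomial time, outside a negligible event:
$$|\xi_k|\le n^{\lambda/20},\quad\text{and no stay of $|X_k|$ above $v$ lasts more than $\log^2n$ steps.}\tag{5.1}$$

The proof of Theorem 3.1 has two parts.

- Lemma 5.1 and Proposition 5.2 give the law of a burst that starts within $\ell$ steps.
- Lemmas 5.3 and 5.4 identify the shapes that can occur.

**Lemma 5.1.** For each $\delta>0$ there is $r>0$ such that, for $f\in\mathcal F_\delta$ and $|w-y|\le r$,
$$|H(z,y)|\le c|z|^s,\qquad|H(z,w)-H(z,y)|\le c|w-y||z|^s,\qquad|\psi_y(z)|\le c|z|^{s+1}.$$
The increments of $H(\cdot,y)$ and $\psi_y$ between $z$ and $z'$ are at most $c((1+|z|)|z-z'|)^{1/2}$. In particular, $\psi_y\in c\Psi_y$.

**Proposition 5.2.** Uniformly in $y$, $|x|\le u$ and $f\in\mathcal F_\delta$,
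$$\mathbf E_{x,y}[f(S);\tau\le\ell]=\ell\int\psi_y(x'/n)\,\pi_y(dx')+O(R_n),\qquad R_n=(1+|x|^s)\,n^{-s}\log^2n.$$

**Lemma 5.3.** On (5.1), for large $n$, the shape $S$ is within $n^{-\lambda/2}(1+\|S\|)$ of $\mathcal K$. Every initial part $S'$ of $S$ that ends at a vertex is within $n^{-\lambda/2}(1+\|S'\|)$ of $\mathcal K'$. In the flexible case, both distances are at most $n^{-\lambda/2}$.

**Lemma 5.4.** Let $\gamma\in\mathcal K'\setminus\{0\}$ and $\delta>0$. There is $k_0$ such that the following hold for large $n$, all $y$, and $|x|\le v$.

1. With $\mathbf P_{x,y}$-probability at least $cn^{-\alpha(y)}$, the polygon through $Y_k-y$, $0\le k\le\ell+k_0$, is within $\delta$ of $\gamma$.
2. If $\gamma\in\mathcal K$, then $\mathbf P_{0,y}(\tau\le\ell,\ d_F(S,\gamma)<\delta)\ge c\ell n^{-\alpha(y)}$.

**Proof of Theorem 3.1.** Put $\kappa_y^n=n^{\alpha(y)}\ell^{-1}\mathbf P_{0,y}(S\in\cdot\,,\tau\le\ell)$. By Propositions 2.2 and 5.2, the difference $\kappa^n_y(f)-\Lambda_y(\psi_y)$ is small, uniformly in $y$ and $f\in\mathcal F_\delta$. Also $|\Lambda_y(\psi_y)|\le c$.

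After multiplication by a Lipschitz cutoff vanishing near the zero shape, the measures $\kappa_y^n$ are therefore Cauchy in the bounded Lipschitz norm. Finite positive measures on a complete separable metric space are complete in this norm [9, Section 11.5]. The limits are consistent and define $\kappa_y$. It is unique because Lipschitz functions determine measures. Lemmas 5.3 and 5.4(2) identify its support.

Couple the chains started at $(0,y)$ and $(0,y')$ maximally at each of the first $2\ell$ steps. They use the same coefficients except with probability $c\ell|y-y'|$. When they do, their $X$-coordinates agree and their $Y$-coordinates stay within $c|y-y'|$. Together with (5.1), this gives
$$|\kappa_y(f)-\kappa_{y'}(f)|\le cn^{\alpha_++1}|y-y'|+\epsilon_n$$
with $\epsilon_n$ small. Optimizing over $n$ gives the modulus of continuity. ∎

**Proof of Lemma 5.1.** Let $r=(\delta\wedge r_0)/4$. Start the burst chain at $(z,w)$ with $|w-y|\le3r$, and let $T=\inf\{k:|W_k-w|>r\}$. Lemma 2.3 gives $\sum_k\mathbf E[|Z_k|^s;T\ge k]\le c|z|^s$. With Minkowski's inequality, it also bounds the $L^s$ norm of the length travelled up to $T$ by $c|z|$. Markov's and Hölder's inequalities yield
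$$\mathbf P(T<\infty)\le c|z|^s,\qquad\mathbf E[|Z_T|;T<\infty]\le c|z|^s.\tag{5.2}$$
The first bound of the lemma follows.

For the second, start at $(z,y)$. Let the $k$th hybrid chain draw $\xi_{i+1}$ from $\mu_{W_i}$ for $i<k$, and from $\mu_{W_i+w-y}$ for $i\ge k$. Telescoping over $k$ gives
$$H(z,w)-H(z,y)=\sum_{k\ge0}\mathbf E\int h_k\,d(\mu_{W_k+w-y}-\mu_{W_k}).$$
Here $h_k(\xi)$ is the expected value of $f$ given the first $k$ steps and $\xi_{k+1}=\xi$, with the shifted laws used afterwards.

On $\{k<T\}$, (5.2) gives
$$|h_k(\xi)|\le1\{|CZ_k|>r\}+c|AZ_k|^s\le c|\xi|^s|Z_k|^s.$$
On $\{k\ge T\}$, subtract from $h_k$ the value of $f$ at the polygon formed by the first $k$ edges. This leaves the integral unchanged, and the difference is at most $c|\xi||Z_k|$. Moreover $\mathbf E\sum_{k\ge T}|Z_k|\le c\,\mathbf E[|Z_T|;T<\infty]$. Assumption 2.1(1) and (5.2) now give the second bound.

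For the third, condition on the first step. If $|Cz|\le r$, deleting the first edge changes $f$ by at most $|Cz|$, and only if the remaining shape has norm greater than $r$. By (5.2) and the second bound, the conditional expectation of $f$ differs from $H(Az,y)$ by at most $c|Cz||Az|^s$. The event $|Cz|>r$ has probability at most $c|z|^{s+1}$.

Finally, couple the chains from $(z,y)$ and $(z',y)$ maximally at each step. While their coefficients agree, the largest distance between their positions has mean at most $c|z-z'|$. Stopping after $L\geq1$ steps gives
$$|H(z,y)-H(z',y)|\le cL|z-z'|+c\rho^L(|z|+|z'|).$$
We may assume $|z-z'|\le1$. Take $L$ to be a large multiple of $1+\log((1+|z|)/|z-z'|)$. This gives the increment bound for $H$, and integration gives it for $\psi_y$. ∎

**Proof of Proposition 5.2.** On (5.1), $|Y_k-y|\le\eta_n:=cn^{-7\lambda/10}$ for $k\le\tau\wedge\ell$. Note that $\eta_n\ell^2\le c$. On $\{\tau\ge k\}$ we have $|X_k|\le2u|\xi_k|$, so the complement of (5.1) contributes negligibly to moments. Lemma 2.3 therefore gives
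$$\sum_{k\le\ell}\mathbf E[|X_k|^s;\tau\ge k]\le c(\ell+|x|^s),\qquad\text{and hence}\qquad\ell n^{-1/2}\,\mathbf P(\tau\le\ell)=O(R_n).\tag{5.3}$$
The same bounds hold for the frozen chain. We make four replacements, each with error $O(R_n)$.

*Step 1: after $\tau$.* Restart time at $\tau$, where $|X_\tau|\le n$ on (5.1). Couple (1.1) maximally at each step with the burst chain started at $(X_\tau/n,Y_\tau)$. While the coefficients agree, $X_k-nZ_k$ is an affine recursion started at zero, so its first moment is bounded. Thus $\max_{i\le k}|Y_i-W_i|$ has mean at most $ck/n$ on that event. The coupling fails within $\ell$ steps with probability at most $c\ell^2/n$.

If it holds until $\sigma\le\ell$, the remaining length of the burst chain contributes at most $c(v+\ell)/n$ in mean. Hence the conditional expectation of $f(S)$ is $H(X_\tau/n,Y_\tau)+O(n^{-1/2})$. By Lemma 5.1 and (5.3),
$$\mathbf E_{x,y}[f(S);\tau\le\ell]=\mathbf E_{x,y}[H(X_\tau/n,y);\tau\le\ell]+O(R_n).$$

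*Step 2: before $\tau$.* Let $h_k(x')$ be the frozen expectation of $H(X_\tau/n,y)1\{\tau\le\ell\}$, given $X_k=x'$ and $\tau\ge k$. Then $|h_k(x')|\le1\wedge cn^{-s}(\ell+|x'|^s)$. The true and frozen expectations differ by
$$\sum_{k<\ell}\mathbf E_{x,y}\Big[\int h_{k+1}(AX_k+B)\,d(\mu_{Y_k}-\mu_y);\ \tau>k\Big]=O\big(\eta_nn^{-s}(\ell^2+|x|^s)\big)=O(R_n).$$

*Step 3: telescoping.* From now on the chain is frozen. Consider $\sum_{k=1}^\ell\mathbf E^y\psi_y(X_k/n)$. For $k<\tau$ we have $|\psi_y(X_k/n)|\le cn^{-\lambda}|X_k/n|^s$, so these terms contribute $O(R_n)$.

For $k\ge\tau$, replace $X_k$ by $A_k\cdots A_{\tau+1}X_\tau$. By the increment bound and the Cauchy–Schwarz inequality, each term changes by $O(n^{-1/2})$, conditionally on the past at $\tau$. By (5.3), the total change is $O(R_n)$. With $z=X_\tau/n$ held fixed, the definition of $\psi_y$ gives
$$\sum_{i=0}^{\ell-\tau}\mathbf E^y\psi_y(\Pi_iz)=H(z,y)-\mathbf E^yH(\Pi_{\ell-\tau+1}z,y).$$
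The last term is at most $c\rho_1^{\ell-\tau}|z|^s$ in absolute value. Its mean is at most $cn^{-s}\sum_{k\le\ell}\rho_1^{\ell-k}\mathbf E^y|X_k|^s=O(R_n)$. Therefore
$$\mathbf E^y[H(X_\tau/n,y);\tau\le\ell]=\sum_{k=1}^\ell\mathbf E^y\psi_y(X_k/n)+O(R_n).$$

*Step 4: stationarity.* Since $|\psi_y(z)|\le c|z|^s$, the first $\log^2n$ terms contribute $O(R_n)$, both for this chain and for a stationary one. For larger $k$, drive the two chains by the same coefficients. Their mean distance is at most $\rho^k(u+c)$, which is negligible. The increment bound completes the proof. ∎

**Proof of Lemma 5.3.** Fix a letter $(a,c_*)\in\mathcal S$ with $a$ a scalar and $|a|>1$; in case (b) take $a=2\,\mathrm{Id}$. Using this letter repeatedly, a finite orbit can be extended backwards from its first point $z$, adding length at most $c|z|$. It can be extended forwards from its last point $z'$, adding length at most $c|z'|$, because the burst chain does so on average. On (5.1), $|X_\tau|/n\le2n^{-0.95\lambda}$. It therefore suffices to approximate $S$ by a finite orbit with small endpoints.

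In case (b), $z_k=X_k/n$, $\tau\le k\le\sigma$, is itself an orbit with the given $C_k$ and suitable multipliers. Its edges differ from those of $S$ by $O(n^{\lambda/20-1})$.

In case (a), put $z_k=A_k\cdots A_{\tau+1}X_\tau/n$. For $\tau\le k<\sigma$,
$$z_k=\frac{X_k}n\prod_{\tau<i\le k}\Big(1-\frac{B_i}{X_i}\Big)=\frac{X_k}n\big(1+O(n^{-4\lambda})\big).$$
It follows that $|z_\sigma|\le2|X_\sigma-B_\sigma|/n\le4v/n$. Each edge $e$ of $S$ differs from the corresponding edge of the orbit by $O(n^{-4\lambda}(1+|e|))$, and there are at most $\log^2n$ edges. This proves the claims for $S$ and $S'$.

If also $A\ge0$ and $C$ is nonrandom, the display shows that $X_k$ keeps its sign on $[\tau,\sigma)$. Then $S$ is within $O(n^{\lambda-1})$ of a segment belonging to $\mathcal K$. ∎

**Proof of Lemma 5.4.** *Step 1: reaching scale $n$.* Let $U$ be a ball centred in $K$ whose closure avoids $0$. We claim that, for every sufficiently small $r>0$, large $n$, $|x|\le v$ and $\ell/2\le k\le\ell$,
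$$\mathbf P_{x,y}\Big(X_k\in nrU,\ \max_{i\le k}|Y_i-y|\le\delta\Big)\ge c(nr)^{-\alpha(y)}.\tag{5.4}$$

Take a Lipschitz function $0\le\chi\le1_U$ that is positive at the centre of $U$. Let $p_{i+1}$ be the density of $\mu_y\wedge\mu_{Y_i}$ with respect to $\mu_y$, evaluated at $\xi_{i+1}$. The true law dominates $\prod_ip_i$ times the frozen law. So the left side of (5.4) is at least
$$\mathbf E^y\chi\Big(\frac{X_k}{nr}\Big)-\mathbf E^y\Big[\chi\Big(\frac{X_k}{nr}\Big)\sum_{i=1}^k\big(1-p_i+\delta^{-1}|Y_i-Y_{i-1}|\big)\Big].\tag{5.5}$$
Write $\alpha=\alpha(y)$. By coupling with the stationary chain and Proposition 2.2, the first term is at least $c(nr)^{-\alpha}$, with $c$ independent of $r$.

To bound the second term, put $G_l(x)=1\wedge\big((1+\rho_1^l|x|^s)(nr)^{-s}\big)$. For the frozen chain started at $x$, Lemma 2.3 and Jensen's inequality give
$$\mathbf E^y\chi(X_l/(nr))\le cG_l(x),\qquad\mathbf E^yG_l(X_i)\le cG_{l+i}(x),\qquad G_l(Ax+B)\le c|\xi|^sG_{l+1}(x).$$
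Also $\int|\xi|^s(1-p_{i+1})\,d\mu_y\le c|Y_i-y|$ and $|Y_{j+1}-Y_j|\le c|\xi_{j+1}|(1+|X_j|)/n$. Expanding $Y_i-y$ into increments bounds the second term of (5.5) by
$$\frac cn\sum_{j<k}(k-j)\,\mathbf E^y\big[(1+|X_j|)G_{k-j}(X_j)\big]\le\frac cn\sum_{j<k}(k-j)\,\mathbf E^yF_{k-j}(|X_j|)+o(n^{-\alpha}).$$
Here $F_l(w)=w\,(1\wedge(w/t_l)^s)$ and $t_l=nr\rho_1^{-l/s}$. The discarded part is $O(\ell^2vn^{-1}(nr)^{-s})$.

Write $X_j=\Pi_jx+X_j'$. For a stationary copy $X^*$, we have $X_j'=X_j^*-\Pi_jX^*_0$. Proposition 2.2(1) then gives $\mathbf P^y(|X_j'|>t)\le ct^{-\alpha}$. Since $1<\alpha<1+s$, it follows that $\mathbf E^yF_l(|X_j'|)\le ct_l^{1-\alpha}$. Moreover,
$$\mathbf E^yF_{k-j}(|\Pi_jx|)\le c\rho_1^j|x|^st_{k-j}^{1-s},$$
which is negligible because $k\ge\ell/2$. As $F_l(w+w')\le cF_l(w)+cF_l(w')$, the second term of (5.5) is at most $cr(nr)^{-\alpha}+o(n^{-\alpha})$, with $c$ independent of $r$. This proves (5.4).

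*Step 2: following a word.* It suffices to reach accuracy $c\delta$, with $c$ independent of $\delta$. Choose a finite orbit whose shape is within $\delta$ of $\gamma$ and whose first point satisfies $0<|z_0|\le\delta$. If $\gamma\in\mathcal K$, choose its last point to have norm at most $\delta$ too. Take $U$ centred at $z_0$ and so small that starting anywhere in $U$ changes the shape and the last point by at most $\delta$.

Prefix this word by $2M$ copies of the letter $(a,c_*)$ from the previous proof. Choose $M$ so large that (5.4) holds with $r=|a|^{-2M}$. The prefix maps $rU$ to $U$ and adds length at most $c\delta$. Let $k_0$ be the length of the whole word.

By the common support and compactness in Assumption 2.1(1), the next $k_0$ coefficients follow this word to any fixed accuracy, with $B$ and $D$ bounded, with probability bounded below. Taking $k=\ell$ in (5.4) proves part 1.

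For part 2, count the times $k\in[\ell/2,\ell]$ at which the event in (5.4) occurs. The mean count is at least $c\ell n^{-\alpha}$. After the first such time, the expected number of visits to $nrU$ within $\ell$ steps is at most $c\sum_{i\le\ell}(\rho^i+1/n)\le c$. So some such time exists with probability at least $c\ell n^{-\alpha}$.

Follow the word from the first such time. With conditional probability at least $1/2$, the next $\log^2n$ edges after the word have total length at most $c\delta$. Finally, (5.3) and the first-moment bound show that two bursts start by time $\ell$ with probability at most $c\ell u^{-s}(\ell+v)/u=o(\ell n^{-\alpha})$. Outside that event, and on (5.1), the burst just constructed is the first one, and $d_F(S,\gamma)\le c\delta$. ∎

## 6 Proofs of Sections 3.2 and 3.3

We keep the notation of Section 5. Put $\sigma_0=0$, and let $\tau_i,\sigma_i,S_i$ be the start, end and shape of the first burst after $\sigma_{i-1}$. Define
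$$N=\#\{i\geq1:\tau_i\le n\},\qquad\omega_j=(\tau_i/n,S_i)_{i\le j}.$$

The theorems rest on three estimates, which are proved at the end of the section.

- Lemma 6.1 controls the motion between bursts.
- Lemma 6.2 reconstructs the path from $\omega_N$ and bounds its cost.
- Proposition 6.3 shows that the law of $\omega_j$, weighted by $n^I$, converges to $\mathsf M_j$.

**Lemma 6.1.** Fix $T>0$.

1. For $|x|\le u$, outside a negligible event, $|Y_k-\varphi_{k/n}(y)|\le n^{-\lambda/3}$ for all $k\le\tau\wedge Tn$.
2. Let $|x|\le v$, $k\le Tn$ and $\alpha_k=\alpha(\varphi_{k/n}(y))$. Then
$$\mathbf E_{x,y}[|X_k|^{\alpha_k-\varepsilon/2};\tau\ge k]\le c(1+\rho_1^k|x|^{\alpha_+}),\qquad\mathbf P_{x,y}(\tau=k)\le c(1+\rho_1^k|x|^{\alpha_+})\,n^{2\lambda\alpha_+-\alpha_k}.$$
In particular, $\mathbf P_{x,y}(\tau\le Tn)\le cn^{-\theta/2}$.

**Lemma 6.2.** Fix $j$ and $x_0$; the constants may depend on them.

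1. Outside a negligible event, $d_F(\bar Y_n,\Gamma(\omega_j))\le cn^{-\lambda/3}$ on $\{N=j,\sigma_j\le n\}$. On $\{N=j,\sigma_j>n\}$, the same holds after moving the last burst to time $1$ and cutting $S_j$ at step $n$.
2. We have $\mathbf P(N\ge j)\le cn^{-j\theta/2}$, and
$$\mathbf E[n^{I(\omega_j)};\tau_j\le n]\le cn^{2j\lambda\alpha_+},\qquad\mathbf E[n^{I(\omega_j)};\tau_j\le n<\sigma_j]\le cn^{2j\lambda\alpha_+-1}\log^2n.$$

**Proposition 6.3.** Fix $\delta>0$. Below, $\Phi$ is 1-Lipschitz, bounded by one, and zero whenever one of its shape arguments has norm at most $\delta$. The following differences are small, uniformly in $\Phi$.

1. Uniformly in $y$, $|x|\le v$ and bounded $T\geq0$:
$$\mathbf E_{x,y}\big[n^{\alpha(\varphi_{\tau/n}(y))-1}\Phi(\tau/n,S);\tau\le Tn\big]-\int_0^T\kappa_{\varphi_t(y)}(\Phi(t,\cdot))\,dt.$$
2. For fixed $j$: $\ \mathbf E[n^{I(\omega_j)}\Phi(\omega_j);\tau_j\le n]-\mathsf M_j(\Phi)$.

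### 6.1 Proofs of the theorems

**Proof of Theorem 3.2.** *Upper bound.* Let $0<a<\mathcal I_*(E)$, and choose $J$ with $J\theta/2>a$. Suppose that $\bar Y_n\in E$ and $N=j\le J$, and discard a negligible event. By Lemmas 5.3 and 6.2(1), the configuration $\omega_j$, cut at step $n$ if necessary, is within $o(1)$ of an admissible or interrupted configuration. The curve of the latter is within $o(1)$ of $E$.

Hence, for large $n$, we have $I(\omega_j)\ge a$ if $\sigma_j\le n$, and $I(\omega_j)\ge a-1$ otherwise. Lemma 6.2(2) and Markov's inequality give
$$\mathbf P(\bar Y_n\in E)\le cn^{-a+2J\lambda\alpha_+}\log^2n.$$
Let $\lambda\downarrow0$ and then $a\uparrow\mathcal I_*(E)$.

*Lower bound.* Let $\omega$ be admissible with $\Gamma(\omega)\in E^\circ$. Deleting zero shapes and perturbing the times, we may assume that all shapes are nonzero and that $0<t_1<\dots<t_j<1$.

Let $\Phi\ge0$ be a Lipschitz function, positive at $\omega$ and supported within distance $\delta$ of it. By Theorem 3.1, $\mathsf M_j(\Phi)>0$. By Proposition 6.3(2), $\omega_j$ is within $\delta$ of $\omega$ with probability at least $cn^{-I(\omega)-c'\delta}$, where $c'$ does not depend on $\delta$. With conditional probability tending to one, no further burst starts by time $n$. For small $\delta$, Lemma 6.2(1) then gives $\bar Y_n\in E$.

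If $\omega$ is interrupted, apply this argument to its first $j-1$ bursts. We may assume $\gamma_j\ne0$; take $k_0$ from Lemma 5.4 for this shape. With conditional probability tending to one, no further burst starts by time $n-\ell-k_0$, and $|X|\le v$ at that time. The position is then within $c'\delta$ of $y_j$. Lemma 5.4(1) supplies the last burst with probability at least $cn^{-\alpha(y_j)-c'\delta}$. In both cases, let $\delta\downarrow0$. ∎

**Proof of Theorem 3.3.** Choose $J$ with $J\theta/2>a+1$, and then $\lambda$ with $2J\lambda\alpha_+\le\eta/4$. Call $\omega$ *$\delta$-relevant* if it has at most $J$ bursts, its shapes are within $\delta$ of $\mathcal K$, $\Gamma(\omega)\in E^\delta$, and $I(\omega)\le a+\eta$.

Moving the shapes into $\mathcal K$ shows that such a configuration has $I(\omega)\ge a-o(1)$ as $\delta\downarrow0$. If $\alpha$ is constant, the costs form a discrete set, so $I(\omega)\ge a$ for small $\delta$.

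There is also $\delta_0>0$ such that all shapes of a $\delta_0$-relevant configuration have norm greater than $\delta_0$. Otherwise we could delete a small shape. This would give admissible configurations arbitrarily close to $E$ with cost at most $a+\eta-\theta+o(1)$, contradicting the definition of $a$.

Let $\delta_n\to0$ with $\delta_n\ge n^{-\lambda/4}$. Choose $[0,1]$-valued functions with Lipschitz constants $O(1/\delta_n)$ as follows:

- $F^+$ equals one on $E^{\delta_n/2}$ and vanishes off $E^{\delta_n}$.
- $F^-$ equals one on $E^{-\delta_n}$ and vanishes off $E^{-\delta_n/2}$.
- $\chi(\omega)$ equals one if $I(\omega)\le a+\eta/2$ and all shapes are within $\delta_n/2$ of $\mathcal K$. It vanishes if $I(\omega)\ge a+\eta$, or if some shape is at distance at least $\delta_n$ from $\mathcal K$.

The functions $\Theta^\pm=\chi\cdot(F^\pm\circ\Gamma)$ vanish off the $\delta_n$-relevant configurations. So $n^{a-I}\Theta^\pm$ has bounded Lipschitz norm at most $\delta_n^{-1}n^{o(1)}$, and $O(\delta_n^{-1})$ if $\alpha$ is constant. Apply Proposition 6.3(2) with $\delta_0$. If $\delta_n$ decreases slowly enough, as a small power of $n$ in the smooth case, then
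$$\mathbf E[\Theta^\pm(\omega_j);\tau_j\le n]=\int\Theta^\pm n^{-I}\,d\mathsf M_j+o(\delta_nn^{-a}),\qquad j\le J.\tag{6.1}$$

By Lemma 6.2(2) and the preceding proof, the following events have probability $O(n^{-a-\eta/4})$:
$$\{N>J\},\qquad\{N\le J,\ I(\omega_N)>a+\eta/2\},\qquad\{\bar Y_n\in E,\ \sigma_N>n\}.$$
For the last event we use $\mathcal I'_*(E)>a+\eta$. Outside these events and a negligible one, $\bar Y_n\in E$ implies $\Theta^+(\omega_N)=1$. Summing (6.1) over $j$ proves the upper bound.

Conversely, outside a negligible event, the conditions $N=j$, $\sigma_j\le n$ and $\Theta^-(\omega_j)>0$ imply $\bar Y_n\in E$. By Lemma 6.2(2), the event $\{\sigma_j>n\}$ contributes $O(n^{-a-1/2})$ to the left side of (6.1). By Lemma 6.1(2), the event $\{N>j\}$ contributes at most $n^{-a-\theta/2+o(1)}$. Finally,
$$\sum_j\int\Theta^-n^{-I}d\mathsf M_j\ge\mathsf L_n(E^{-\delta_n})-O(n^{-a-\eta/2}).$$
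This holds because $\mathsf M_j$ is carried by admissible configurations, and is finite on those whose shapes all have norm greater than $\delta_0$. Increasing $\delta_n$ if necessary absorbs these errors and proves the lower bound. ∎

**Proof of Theorem 3.6.** Write $\alpha_0=\alpha(y_0)$. Choose $T$ with $|\varphi_T(y)-y_0|\le|y-y_0|/2$ on $G$. Call a state *central* if $|x|\le v$ and $|y-y_0|\le n^{-\lambda/4}$.

Starting from a central state, define a cycle as follows. If $\tau>Tn$, it ends at the first $k\ge Tn$ with $|X_k|\le v$. Otherwise it ends at the first $k\ge n\log^2n$ with $|X_k|\le v$.

Call the cycle irregular if it contains a burst in the first case, or a second burst in the second case. Also call it irregular if (5.1), or the estimate of Lemma 6.1(1) on one of its successive time intervals, fails. By Lemma 6.1(2), this has probability at most
$$c\big(n^{-\alpha_0}+n^{1-\alpha_0-\theta/2}\big)n^{2\lambda\alpha_+}\log^2n=o(n^{1-\alpha_0}).$$

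A regular cycle without a burst stays in $G$ and ends in a central state. Fix $\delta>0$, and consider a regular cycle with a burst. If $S\in\mathcal O^{-\delta}$, it leaves $G$. If $S\notin\mathcal O^\delta$, the burst stays in a fixed compact subset of $G$, whose forward orbit under the flow is bounded away from $G^c$. By Lemma 6.1(1) and the contraction, the cycle then stays in $G$ and ends in a central state.

From a central state, the weight in Proposition 6.3(1) is $n^{\alpha_0-1}(1+o(1))$. Apply that proposition, let $\delta\downarrow0$, and use $\kappa_{y_0}(\partial\mathcal O)=0$. Uniformly over central states, a cycle leaves $G$ with probability $(T\kappa_{y_0}(\mathcal O)+o(1))n^{1-\alpha_0}$. The probability that it neither leaves $G$ nor ends in a central state is $o(n^{1-\alpha_0})$.

The probability of surviving $tn^{\alpha_0-1}/T$ cycles therefore tends to $e^{-t\kappa_{y_0}(\mathcal O)}$. The expected number of these cycles that contain a burst is $O(n^{2\lambda\alpha_+})$, so they take $o(n^{\alpha_0})$ steps in probability. Each of the others takes $Tn+O(\log^2n)$ steps. ∎

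### 6.2 Proofs of the three estimates

**Proof of Lemma 6.1.** *Part 1.* The function $h=\bar C(\mathrm{Id}-\bar A)^{-1}$ is bounded and Lipschitz. Put $V_k=Y_k+h(Y_k)X_k/n$. A direct computation gives
$$V_{k+1}-V_k=\tfrac1nb(Y_k)+\tfrac1n\Delta_{k+1}+\tfrac1n\big(h(Y_{k+1})-h(Y_k)\big)X_{k+1},\tag{6.2}$$
where the $\Delta_k$ are martingale differences with $|\Delta_{k+1}|\le c|\xi_{k+1}|(1+|X_k|)$.

Put $Q=\sum_{k<\tau\wedge Tn}(1+|X_k|)$ and $\xi^*=\max_{k\le Tn+1}|\xi_k|$. Every $L^q$ norm of $\xi^*$ is $O(n^{\lambda/20})$. Consider any martingale whose differences satisfy the bound above, stopped at $\tau\wedge Tn$. By Burkholder's inequality, its maximum has $L^q$ norm at most $cn^{\lambda/20}(u\|Q\|_q)^{1/2}$, for $q\geq2$.

Apply this first to the martingale part of $|X_k|$. Assumption 2.1(2) gives
$$(1-\rho)\|Q\|_q\le cn+cn^{\lambda/20}(u\|Q\|_q)^{1/2},$$
and hence $\|Q\|_q\le cn$. The summed martingale term in (6.2) therefore has maximal $L^q$ norm $O(n^{-0.45\lambda})$. The last terms sum to at most $c(\xi^*)^2uQ/n^2$, and $|V_k-Y_k|\le c\xi^*u/n$. Since $q$ is arbitrary, Markov's and Gronwall's inequalities prove part 1.

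*Part 2.* By part 1, on $\{\tau\ge k\}$ the positions $Y_i$, $(k-\ell)^+\le i<k$, lie within $r_0$ of $\varphi_{k/n}(y)$, outside a negligible event. Apply Lemma 2.3 from time $(k-\ell)^+$, with $\varepsilon/2$ in place of $\varepsilon$. If $k>\ell$, the initial term $\rho_1^\ell u^{\alpha_+}$ is negligible. This proves the moment bound. Markov's inequality gives the bound on $\mathbf P(\tau=k)$. To sum it over $k$, use $|x|^{\alpha_+}\le n^{1/2}$ and $2\lambda\alpha_+\le\theta/2$. ∎

**Proof of Lemma 6.2.** Part 1 follows from Lemma 6.1(1), applied at each $\sigma_i$, together with (5.1) and the Lipschitz continuity of the flow. The bound on $N$ follows from Lemma 6.1(2) and the strong Markov property.

Put $k_i=\tau_i-\sigma_{i-1}$ and $w_i=n^{\alpha(\varphi_{k_i/n}(Y_{\sigma_{i-1}}))-1}$. The argument for part 1 shows that, on $\{\tau_j\le n\}$ and outside a negligible event,
$$w_1\cdots w_j=n^{I(\omega_j)}\big(1+O(n^{-\lambda/3}\log n)\big).\tag{6.3}$$
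Both weights are polynomially bounded, so negligible events can be ignored.

Let $q(l)=(1+\rho_1^ln^{1/2})/n$, so that $\sum_{l\le n}q(l)\le c$. Since $x_0$ is fixed, Lemma 6.1(2) gives, for $l_1,\dots,l_j\le n$,
$$\mathbf E[w_1\cdots w_j;\ k_1=l_1,\dots,k_j=l_j]\le cn^{2j\lambda\alpha_+}\,n^{-1}\prod_{i=2}^jq(l_i).$$
Summing proves the first expectation bound. On (5.1), the event $\tau_j\le n<\sigma_j$ forces $n-j\log^2n\le\sum_ik_i\le n$. Given $l_2,\dots,l_j$, only $O(\log^2n)$ values of $l_1$ remain. This proves the second bound. ∎

**Proof of Proposition 6.3.** *Part 1.* Divide time into the blocks $(i\ell,(i+1)\ell]$, and put $t_i=i\ell/n$. By Lemma 6.1(2), the total weighted mass is $O(n^{2\lambda\alpha_+})$, and that of one block is $O(n^{2\lambda\alpha_+-1/2})$. At a polynomially decaying cost, we may therefore discard an incomplete last block and replace $\tau/n$ by $t_i$ on block $i$.

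Apply Propositions 5.2 and 2.2 at time $i\ell$, on the event $\{\tau>i\ell\}$. This event has probability $1-O(n^{-\theta/2})$. On it, $Y_{i\ell}=\varphi_{t_i}(y)+O(n^{-\lambda/3})$ outside a negligible event. By the continuity in Theorem 3.1, the main term from block $i$ is
$$\frac\ell n\Big(\kappa_{\varphi_{t_i}(y)}(\Phi(t_i,\cdot))+\text{small}\Big).$$
By the moment bound in Lemma 6.1(2), the weighted remainders $R_n$ sum to at most
$$cn^\varepsilon(\ell^{-1}+n^{-1/2})\log^2n.$$
This is small because $\varepsilon=\lambda/8$. The main terms form a Riemann sum for the stated integral, with small error by Theorem 3.1.

*Part 2.* We first prove the statement with $w_1\cdots w_j$ in place of $n^{I(\omega_j)}$. We use induction on $j$, for all $\delta$ at once. The case $j=0$ is trivial.

Condition at $\sigma_{j-1}$ and apply part 1 with $T=(1-\sigma_{j-1}/n)^+$. Outside a negligible event, the conditional expectation of $w_j\Phi(\omega_j)1\{\tau_j\le n\}$ is $\Phi'(\omega_{j-1})$ plus a small error, where
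$$\Phi'(\omega)=\int_{t_{j-1}}^1\kappa_{y_j}\big(\Phi(\omega,t_j,\cdot)\big)\,dt_j,\qquad t_0=0.$$
The error vanishes unless $\|S_i\|>\delta$ for all $i<j$. By the induction hypothesis, this event has bounded weighted mass. So the total error is small.

By Theorem 3.1, the functions $\Phi'$ are uniformly bounded and have a common modulus of continuity, which is Hölder in the smooth case. They can thus be approximated uniformly by $M$-Lipschitz functions that vanish when some shape has norm at most $\delta/2$. The approximation error tends to zero as $M\to\infty$, and is $O(M^{-c})$ in the smooth case. Apply the induction hypothesis to these approximations and let $M$ grow slowly with $n$. Since $\mathsf M_{j-1}(\Phi')=\mathsf M_j(\Phi)$, the induction is complete.

The statement for $|\Phi|$ shows that $\mathbf E[w_1\cdots w_j|\Phi(\omega_j)|;\tau_j\le n]$ is bounded. By (6.3), the weight may therefore be replaced by $n^{I(\omega_j)}$. ∎
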